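\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{{\restriction}}
\newcommand{\forces}{\Vdash}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\fc}{\mathfrak{c}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmMT}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}
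\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{claim}{Claim}

\title{A least Tukey type of ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ultrafilter on $\om$ is \emph{Tukey top} if it has the largest cofinal type possible for a directed set of size continuum. Cancino-Manr\'{\i}quez and Zapletal showed that consistently every nonprincipal ultrafilter is Tukey top.

We show that any prescribed family of at most $\aleph_1$ p-points in a suitable ground model can be preserved while every ultrafilter sharing no Rudin--Keisler predecessor with one of them is made Tukey top. In particular, it is consistent that there is a selective ultrafilter $\cU$ such that every nonprincipal ultrafilter is either Rudin--Keisler above $\cU$ or Tukey top. The Tukey order then has a least element different from its greatest. It can also have any nonzero finite number of minimal elements below the top, or $\aleph_0$, or $\aleph_1$, with every type lying above one of them.

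\medskip\noindent
\emph{Keywords:} ultrafilter, Tukey, p-point, Isbell's problem, iterated forcing.\\
\emph{MSC:} Primary 03E35, 03E04; Secondary 03E05, 54D80.
\end{abstract}

\section{Introduction}

Given directed partial orders $D$ and $E$, write $D\le_T E$ when some map from $E$ to $D$ sends every cofinal set to a cofinal set. This is \emph{Tukey reducibility} \cite{Tukey}. The classes of the induced equivalence relation $\equiv_T$ are the \emph{Tukey types}. Here \emph{ultrafilter} means nonprincipal ultrafilter on $\om$, ordered by reverse inclusion, and \emph{the Tukey order} is the order on the types of ultrafilters.

For $f:\om\to\om$, let $f(\cU)=\{A:f^{-1}(A)\in\cU\}$. The ultrafilters of this form are the \emph{Rudin--Keisler predecessors} of $\cU$, written $f(\cU)\le_{RK}\cU$. They are all Tukey below $\cU$; see \cite{DT}. The upper end of the Tukey order is understood in ZFC.

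\begin{thm}[Isbell \cite{Isbell}, Juh\'asz \cite{Juhasz}]
Some ultrafilter is Tukey equivalent to $([\fc]^{<\om},\sse)$, and is therefore Tukey above every ultrafilter.
\end{thm}

Such ultrafilters are called \emph{Tukey top}. An ultrafilter $\cW$ is Tukey top exactly when it contains $\fc$ many sets, no infinitely many of which have their intersection in $\cW$; see \cite{DT}. Isbell asked how many Tukey types of ultrafilters there are. This question was taken up in \cite{Milovich}, \cite{DT} and \cite{RT}.

The basic examples below the top are the p-points. An ultrafilter $\cU$ is a \emph{p-point} if each countable subfamily of $\cU$ has a pseudointersection in $\cU$. It is \emph{selective} if it is isomorphic to each of its Rudin--Keisler predecessors. Monotone cofinal maps on p-points are continuous on cofinal sets \cite{DT}, and Dobrinen \cite{D1,D2} extended this analysis to their Tukey predecessors and their Fubini iterates. Canonical forms of this kind often determine everything that lies \emph{below} a given ultrafilter. The following is the main example.

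\begin{thm}[Raghavan and Todorcevic \cite{RT}]\label{thm.RT}
If $\cU$ is selective and $\cV\le_T\cU$, then $\cV$ is isomorphic to a countable iterated Fubini power of $\cU$. In particular, $\cU\le_{RK}\cV$.
\end{thm}

Thus selective ultrafilters are Tukey minimal, and nonisomorphic ones are Tukey incomparable. Under CH there are consequently $2^{\fc}$ minimal types. At the other extreme is the solution of the existence part of Isbell's problem.

\begin{thm}[Cancino-Manr\'{\i}quez and Zapletal \cite{CZ}]\label{thm.CZ}
It is consistent that every ultrafilter is Tukey top.
\end{thm}

Between these extremes one would like to know how far the presence of one ultrafilter below the top forces the presence of others. Shelah \cite[VI.5, XVIII.4]{PIF} constructed models with just one selective ultrafilter, and with just one p-point, up to isomorphism. These theorems place no restriction on the Tukey types of the remaining ultrafilters. We prove a theorem that applies to all ultrafilters.

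\begin{defn}
Two ultrafilters are \emph{linked} if they have a common nonprincipal Rudin--Keisler predecessor.
\end{defn}

Let $S$ be the set of ordinals below $\om_2$ of cofinality $\om_1$. The hypotheses of the next theorem hold in $L$.

\begin{thmMT}
Assume CH and $\diamondsuit(S)$, and let $\cS$ be a set of at most $\aleph_1$ p-points. There is a proper, $\om^\om$-bounding, $\aleph_2$-c.c.\ forcing extension in which $\fc=\aleph_2$ and
\begin{enumerate}
\item each member of $\cS$ generates a p-point;
\item every ultrafilter is either linked with one of these p-points or Tukey top.
\end{enumerate}
\end{thmMT}

\begin{cor}\label{cor.least}
Each of the following is consistent relative to ZFC.
\begin{enumerate}
\item There is a selective ultrafilter $\cU$ such that every ultrafilter is either Rudin--Keisler above $\cU$ or Tukey top. Hence the Tukey order has a least element, and this element is not the top.
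\item For any fixed $\kappa\in\{1,2,\dots,\aleph_0,\aleph_1\}$: the Tukey order has exactly $\kappa$ minimal elements, none of them is the top, and every type lies above one of them.
\end{enumerate}
\end{cor}

We know of no earlier model in which the Tukey order is nontrivial and has a least element. The case $\cS=\emptyset$ of the Main Theorem gives a new proof of Theorem \ref{thm.CZ}, with $\fc=\aleph_2$, by a countable support iteration. We do not determine the number of Tukey types when $\cS\ne\emptyset$; see Section \ref{sec.op}.

Our forcing descends from Grigorieff's \cite{Grigorieff} and from Shelah's forcing with partitions into small sets \cite{Snwd}, which is also the starting point of \cite{CZ}. The device of spoiling the $n$-th generic set on the $n$-th piece of a partition comes from the known models without p-points \cite{PIF,CG}. As Chodounsk\'y, Guzm\'an and Verner \cite{CGV} point out, the difficulty in reaching the top type is to handle infinite families of generic sets that are not indexed in the ground model.

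To overcome this, we attach $\aleph_2$ generic sets, added at different stages, to a single generic filter of partitions. We do not prove that the individual iterands are proper. Instead, Section \ref{sec.fusion} gives one fusion argument for the whole iteration, in the manner of Baumgartner and Laver \cite{BL}. It leaves several alternatives open at each coordinate, and the ultrafilter at that coordinate chooses among them at the end. Section \ref{sec.pres} uses this freedom to preserve p-points, adapting the method of Blass and Shelah \cite{BS}. Section \ref{sec.top} proves the Main Theorem.

\section{Partition iterations are proper and $\om^\om$-bounding}\label{sec.fusion}

We begin with the two kinds of iterands.

\begin{defn}
Let $\cW$ be an ultrafilter. A \emph{$\cW$-partition} is a family $\cP$ of pairwise disjoint nonempty subsets of $\om$, called \emph{blocks}, such that $\bigcup\cP\in\cW$ and no block is in $\cW$. Put $\cQ\le\cP$ if every block of $\cQ$ is a union of blocks of $\cP$, and $\cQ\le^*\cP$ if this holds for all but finitely many blocks of $\cQ$. Let $\bT(\cW)$ be the set of $\cW$-partitions, ordered by $\le$.
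\end{defn}

Suppose $\cQ\le^*\cP$. Deleting finitely many blocks from any extension of $\cQ$ gives an extension of $\cP$. So $\cQ$ forces that $\cP$ is in the generic filter. In particular, the generic filter is closed under deleting finitely many blocks.

\begin{lem}\label{lem.peel}
Let $\cT_0\ge\cT_1\ge\cdots$ be $\cW$-partitions such that $\min\bigcup\cT_k\notin\bigcup\cT_{k+1}$ for all $k$. Let $Z_k=\bigcup\cT_k\setminus\bigcup\cT_{k+1}$. Then $\{Z_k:k<\om\}$ is a $\cW$-partition, $\min Z_k\ge k$, and $Z_k$ is a union of blocks of $\cT_j$ whenever $j\le k$.
\end{lem}

\begin{proof}
The set $\bigcup\cT_{k+1}$ belongs to $\cW$ and is a union of blocks of $\cT_k$. Hence $Z_k$ is not in $\cW$, and it is a union of blocks of $\cT_k$, and so of $\cT_j$ for $j\le k$. It contains $\min\bigcup\cT_k$. These minima increase strictly, so $\min Z_k\ge k$ and $\bigcup_kZ_k=\bigcup\cT_0\in\cW$.
\end{proof}

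The partition in Lemma \ref{lem.peel} is $\le^*$ every $\cT_j$. It follows that $\bT(\cW)$ adds no reals.

Give the power set of $\om$ its Cantor topology. A set $K$ of subsets of $\om$ \emph{shatters} $\cP$ if for each $\cA\sse\cP$ there is $x\in K$ with $x\cap\bigcup\cP=\bigcup\cA$. In that case $K$ shatters every $\cQ\le\cP$.

\begin{defn}
Let $H$ be $\bT(\cW)$-generic. In any model containing $H$, let $\bK(H)$ be the collection of compact sets which shatter some member of $H$, ordered by inclusion. The \emph{row} added by a $\bK(H)$-generic filter is the set $D$ of all $n$ such that $n\in\bigcap K$ for some $K$ in the filter.
\end{defn}

Let $K$ be in the generic filter. If all members of $K$ contain a set $Z$, then $Z\sse D$. If all are disjoint from $Z$, then so is $D$.

\begin{lem}\label{lem.cover}
If $K\in\bK(H)$ is covered by finitely many compact sets $L_j$, then some $K\cap L_j$ is in $\bK(H)$. Consequently, a generic filter containing $K$ contains some $K\cap L_j$.
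\end{lem}

\begin{proof}
Let $K$ shatter $\cP\in H$. For each $j$, consider the set of $\cA\sse\cP$ such that $x\cap\bigcup\cP=\bigcup\cA$ for some $x\in K\cap L_j$. These sets are closed and cover the Cantor space $2^{\cP}$, so one of them has nonempty interior. The corresponding $K\cap L_j$ shatters a cofinite subfamily of $\cP$, and this subfamily is in $H$. The second assertion follows by density.
\end{proof}

\begin{defn}
A \emph{partition iteration} is a countable support iteration $\langle\bP_\xi,\dot\bQ_\xi:\xi<\ga\rangle$, with $\ga\le\om_2$, in which each stage is of one of two kinds.
\begin{enumerate}
\item At a \emph{partition stage} $\al$, there is a $\bP_\al$-name $\dot\cW_\al$ for an ultrafilter, and $\dot\bQ_\al$ names $\bT(\dot\cW_\al)$. The generic filter for this iterand is denoted $H_\al$.
\item At a \emph{row stage} $\be$, there is a partition stage $a(\be)<\be$, and $\dot\bQ_\be$ names $\bK(H_{a(\be)})$ as computed after forcing with $\bP_\be$. The row added is denoted $D_\be$.
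\end{enumerate}
\end{defn}

We write $G_\xi$ for the generic filter on $\bP_\xi$, $V_\xi$ for $V[G_\xi]$, and $G(\xi)$ for the generic filter on the $\xi$-th iterand. As in any countable support iteration, $p\in G_\xi$ iff the value of $p(\zeta)$ lies in $G(\zeta)$ for all $\zeta<\xi$. If the description of a name $p(\xi)$ makes sense only below $p\re\xi$, the name is taken to denote the trivial condition elsewhere.

For the rest of this section, fix a partition iteration of length $\ga$.

\begin{lem}\label{lem.normal}
Let $F\sse\ga$ be finite, nonempty and closed under $a$. Every $q\in\bP_\ga$ has an extension $q'$ which coincides with $q$ on $[\max F,\ga)$ and satisfies
\begin{equation}\label{eq.S}
q'\re\be\forces\text{``$q'(\be)$ shatters $q'(a(\be))$''}
\end{equation}
for every row stage $\be\in F$.
\end{lem}

\begin{proof}
Treat the row stages in $F$ in decreasing order. Let $\be$ be the next one, and let $\al=a(\be)$. Extend $q\re\be$ so that, for some $\bP_\al$-name $\dot\cP$, it forces that $\dot\cP\in H_\al$ and that $q(\be)$ shatters $\dot\cP$. Then $q\re\al$ forces that $q(\al)$ and $\dot\cP$ are compatible. Replace $q(\al)$ by a name for a common extension. The treatment of smaller row stages leaves $q(\be)$ unchanged and can only extend $q(\al)$, so \eqref{eq.S} persists.
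\end{proof}

We call the passage from $q$ to $q'$ \emph{normalizing} for $F$.

\bigskip
We now describe a \emph{fusion} below a condition $p\in\bP_\ga$. It runs through \emph{cycles} $n=0,1,2,\dots$, each with finitely many steps. Before cycle $n$ we choose a finite nonempty set $F_n\sse\ga$ which is closed under $a$ and contains $F_{n-1}$, where $F_{-1}=\emptyset$.

At each moment there is a finite set of \emph{nodes}. A node $s$ is a function assigning to each $\xi<\ga$ a finite sequence, its \emph{label} at $\xi$. During cycle $n$, the labels outside $F_n$ are empty. Each node $s$ carries a condition $p_s$. At the start there is one node, which has empty labels and carries $p$. When a node is replaced by successors, they inherit its condition unless we say otherwise.

Two nodes are \emph{$\xi$-equivalent} if they have the same labels at all $\zeta<\xi$ and, in case $\xi$ is a row stage, at $\xi$ as well. We shall maintain the following.
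\begin{enumerate}
\item[(C)] If $s$ and $s'$ are $\xi$-equivalent, then $p_s(\xi)=p_{s'}(\xi)$.
\end{enumerate}
Note that the name at a partition stage $\al$ does not depend on the label at $\al$.

Let $A_n$ be the set of partition stages in $F_n$. Cycle $n$ begins by replacing each node with $3^{|A_n|}$ successors, obtained by appending one of the symbols $0,1,*$ to the label at each $\al\in A_n$. The new symbol is the \emph{mode} of the node at $\al$ in this cycle. Then there is one \emph{round} for each $t:A_n\to2$. In round $t$, a node is \emph{due} if its mode at every $\al\in A_n$ is $t(\al)$ or $*$. The round is \emph{open at $\al$} for a node if its mode at $\al$ is $1-t(\al)$. A round has three steps.

\medskip\noindent\textbf{Step 1.}
Go through the due nodes one at a time. At the node $s$, choose any condition below $p_s$. This condition is the \emph{move} at $s$, and it is \emph{trivial} if it equals $p_s$. Normalize the move for $F_n$, obtaining $q$. For each $\xi$ and each node $s'$ which is $\xi$-equivalent to $s$, including $s$ itself, replace $p_{s'}(\xi)$ by $q(\xi)$.

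\medskip\noindent\textbf{Step 2.}
For each $\al\in A_n$ and each node $s$, delete from $p_s(\al)$ the block containing $\min\bigcup p_s(\al)$. Let $\dot Z_{s,\al}$ be the $\bP_\al$-name for the set of points which have left $\bigcup p_s(\al)$ since the round began.

\medskip\noindent\textbf{Step 3.}
Go through the row stages $\be\in F_{n-1}$ one at a time, and let $\al=a(\be)$. \emph{Split} each node $s$ for which the round is open at $\al$ into two successors, by appending $0$ and $1$ to its label at $\be$. In these successors replace $p_s(\be)$ by names for
\begin{equation}\label{eq.split}
\{x\in p_s(\be):x\cap\dot Z_{s,\al}=\emptyset\}
\quad\text{and}\quad
\{x\in p_s(\be):\dot Z_{s,\al}\sse x\},
\end{equation}
respectively. Successors inherit the names from Step 2.

\medskip
This completes the description. The only freedom lies in the sets $F_n$ and the moves. A \emph{branch} is a sequence of nodes, one for each moment, in which each node equals or succeeds the preceding one. Along any branch, some node is due in every cycle, since some $t$ agrees with all of its modes other than $*$.

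\begin{lem}\label{lem.legit}
Throughout a fusion, (C) holds and the conditions decrease along each branch. Moreover, $p_s\re\be$ forces that both sets in \eqref{eq.split} are conditions.
\end{lem}

\begin{proof}
Every step treats $\xi$-equivalent nodes alike at $\xi$, so (C) is maintained. In Step 1, the $\xi$ for which $s'$ is $\xi$-equivalent to $s$ form an initial segment of $\ga$. On this segment, $p_{s'}$ coincided with $p_s$ and is replaced by $q$. So $p_{s'}$ is extended.

Fix a row stage $\be$, and let $\al=a(\be)$. We show that once a move has been made on a branch in a cycle $n$ with $\be\in F_n$, every later condition on that branch satisfies \eqref{eq.S} at $\be$. In Step 1, a condition either receives the initial segment through $\be$ of a normalized condition, or keeps its name at $\be$. In both cases \eqref{eq.S} is preserved. Step 2 preserves it as well.

Consider a split of $s$ at $\be$. Since $\be\in F_{n-1}$, property \eqref{eq.S} held at the start of the round. The round is open at $\al$ for $s$, and hence for every node $\be$-equivalent to $s$. None of these nodes is due, so $p_s(\be)$ has not changed during the round. It is therefore forced to shatter the partition $\cT$ named at $\al$ at the start of the round. Let $\cT'$ be the partition now named there, and let $Z$ be the value of $\dot Z_{s,\al}$. Then $\{Z\}\cup\cT'\le\cT$. So both sets in \eqref{eq.split} shatter $\cT'$, which is forced by $p_s\re\be$ to be in $H_\al$. Thus they are conditions, and \eqref{eq.S} holds for both successors.
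\end{proof}

Let $F=\bigcup_nF_n$. A fusion is \emph{complete} if $F$ contains the support of every condition that occurs in it. Bookkeeping can always arrange this.

A branch is determined by its \emph{choices}. At a partition stage in $F$, the choice is a sequence of modes. At a row stage $\be\in F$, it is a sequence of bits, one for each split. The rounds in which $\be$ is split depend only on the modes at $a(\be)$, and all choices are possible.

Let $\al\in F$ be a partition stage. Number by $k=0,1,\dots$ the rounds of the cycles $n$ with $\al\in F_n$. Work in $V_\al$, and suppose that choices below $\al$ are given such that $p_s\re\al\in G_\al$ for every node $s$ following them. By (C), these choices determine a partition $\cT_k$, the value of $p_s(\al)$ at the start of round $k$. By Step 2, Lemma \ref{lem.peel} applies and yields sets $Z^\al_k$. These are the values of the names $\dot Z_{s,\al}$, and they do not depend on the modes at $\al$.

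Call a sequence of modes at $\al$ \emph{admissible} if the union of the $Z^\al_k$, over the rounds $k$ which it makes open at $\al$, belongs to $\cW_\al$. The constant sequences $0$ and $1$ open complementary sets of rounds, so exactly one of them is admissible. A \emph{rule} specifies, for each partition stage $\al\in F$, a $\bP_\al$-name for a function which selects an admissible sequence given $\langle Z^\al_k:k<\om\rangle$. The \emph{default rule} selects the admissible one of these two constant sequences.

\begin{thm}\label{thm.fusion}
Given a complete fusion below $p$ and a rule, there is a condition $q\in\bP_\ga$, called the \emph{limit}, with the following properties.
\begin{enumerate}
\item $q$ forces that there is a branch, with modes given by the rule, all of whose conditions belong to $G_\ga$. In particular, $q$ forces that $p\in G_\ga$, and that for every $n$ some move made in cycle $n$ is in $G_\ga$.
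\item For each partition stage $\al\in F$, $q(\al)$ names $\{Z^\al_k:k\text{ is open at }\al\}$.
\item If $\be\in F_{n-1}$ is a row stage and $\al=a(\be)$, then $q\re\be$ forces that $q(\be)$ shatters the family of those $Z^\al_k$ for which $k$ is open at $\al$ and belongs to cycle $n$ or a later cycle.
\end{enumerate}
\end{thm}

\begin{proof}
By recursion on $\xi$ we define $q(\xi)$ and a $\bP_{\xi+1}$-name for the choice at $\xi$, so that $q\re\xi$ forces:
\begin{enumerate}
\item[$(*)_\xi$] $p_s\re\xi\in G_\xi$ for every node $s$, at any moment, which follows the choices below $\xi$.
\end{enumerate}
This statement passes through limit ordinals, since it can be checked coordinatewise. If $\xi\notin F$, then every $p_s(\xi)$ is trivial, and we let $q(\xi)$ be trivial.

Suppose $\al\in F$ is a partition stage, and work in $V_\al$ with $q\re\al\in G_\al$. Choose the modes by the rule, and define $q(\al)$ by (2). Admissibility makes this a $\cW_\al$-partition. By Lemma \ref{lem.peel}, it is $\le^*$ each $\cT_k$. Every value of $p_s(\al)$ for a node following the choices below $\al$ lies above some $\cT_k$. So $(*)_{\al+1}$ is forced.

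Suppose $\be\in F$ is a row stage, let $\al=a(\be)$, and work in $V_\be$ with $q\re\be\in G_\be$. For each moment $j$, let $\cK_j$ be the set of values of $p_s(\be)$, where $s$ is a node at that moment following the choices below $\be$. By (C), $\cK_j$ is a finite family indexed by the labels at $\be$. By $(*)_\be$ and Lemma \ref{lem.legit}, these are nonempty compact sets which decrease as the labels grow. By \eqref{eq.split}, the members of each $\cK_j$ are pairwise disjoint. Let $q(\be)$ be the compact set
\[
K=\bigcap_j\bigcup\cK_j .
\]
Each infinite sequence of bits determines a decreasing sequence of members of the $\cK_j$. A point in their intersection belongs to $K$, and it contains or avoids each $Z^\al_k$ used in a split at $\be$, as the bits prescribe. This gives (3). The family in (3) is a cofinite part of $q(\al)\in H_\al$, so $K$ is a condition.

If $K\in G(\be)$, then by Lemma \ref{lem.cover} and disjointness exactly one member of each $\cK_j$ is in $G(\be)$. The labels of these members extend one another. Take their union as the choice at $\be$. Then $(*)_{\be+1}$ holds. Finally, $(*)_\ga$ gives (1).
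\end{proof}

\begin{cor}\label{cor.proper}
$\bP_\ga$ is proper and $\om^\om$-bounding. If $\ga$ has uncountable cofinality, then every real in $V_\ga$ lies in some $V_\xi$ with $\xi<\ga$.
\end{cor}

\begin{proof}
Let $N$ be a countable elementary submodel containing $p$ and the iteration. List the dense open subsets of $\bP_\ga$ in $N$. Run a fusion below $p$ with each finite part in $N$, with $F=N\cap\ga$, and with the moves of cycle $n$ in the $n$-th dense set. This fusion is complete. Its limit forces that $p\in G_\ga$, and that $G_\ga$ meets a fixed finite subset of the $n$-th dense set, lying in $N$, for every $n$. This proves the first assertion. For the second, the value of a name in $N$ for a real is determined by $G_\ga\cap N$, and hence by $G_{\sup(N\cap\ga)}$.
\end{proof}

\begin{cor}\label{cor.cc}
Assume CH. If $\ga<\om_2$, then there are $\aleph_1$ or fewer conditions which are dense in the Boolean completion of $\bP_\ga$, and CH holds in $V_\ga$. If $\ga=\om_2$, then $\bP_\ga$ is $\aleph_2$-c.c.
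\end{cor}

\begin{proof}
Let $\ga<\om_2$. Code partitions and compact sets by elements of $2^\om$ in a fixed way, and perform the steps of a fusion in a canonical order. The pattern of nodes and rounds then depends only on $\langle F_n:n<\om\rangle$.

Below a given $p$, run a complete fusion in which each move of cycle $n$ decides the first $n$ digits of $p_s(\xi)$, for all $\xi\in F_n$ and all conditions $p_s$ carried during earlier cycles. The \emph{record} of the fusion consists of $\langle F_n:n<\om\rangle$ and the digits decided by each move. There are at most $\aleph_1$ records.

Let $q$ and $q'$ be the limits, under the default rule, of two fusions with the same record. We show by induction on $\xi$ that $q\re\xi\in G_\xi$ iff $q'\re\xi\in G_\xi$, and that the choices below $\xi$ then agree. Suppose both restrictions are in $G_\xi$, where $\xi\in F$, and let $s$ follow the choices below $\xi$. In each sufficiently late cycle, take a due node which follows these choices. The move there decides a long initial part of the $\bP_\xi$-name $p_s(\xi)$. So does its restriction to $\xi$, which is in $G_\xi$ by $(*)_\xi$. Thus the value of $p_s(\xi)$ can be read from the record, and it is the same in both fusions. Hence $q(\xi)$ and $q'(\xi)$ have the same value, and the choices at $\xi$ agree.

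One limit for each record therefore gives the required dense set. CH in $V_\ga$ follows by properness. The $\aleph_2$-c.c.\ of $\bP_{\om_2}$ follows from that of its initial segments by the usual $\Delta$-system argument.
\end{proof}

\section{Partition iterations preserve unlinked p-points}\label{sec.pres}

If $\cU\in V$ generates an ultrafilter in an extension, we denote that ultrafilter by $\overline\cU$. In a proper extension, if $\cU$ is a p-point then so is $\overline\cU$, because each countable subset of $\cU$ is contained in a countable subset of $\cU$ from $V$.

We use the following game. In inning $m$, Player I chooses $B_m\in\cU$, and Player II chooses a finite $b_m\sse B_m$. Player II wins if $\bigcup_mb_m\in\cU$. By a theorem of Galvin and McKenzie, $\cU$ is a p-point iff Player I has no winning strategy; see \cite[Section 4.4]{BJ} or \cite[VI.5]{PIF}.

\begin{thm}\label{thm.pres}
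Let $\cU$ be a p-point, and consider a partition iteration of length $\ga$. Suppose that for each partition stage $\al<\ga$, $\bP_\al$ forces that if $\cU$ generates an ultrafilter, then $\overline\cU$ is not linked with $\dot\cW_\al$. Then $\bP_\ga$ forces that $\cU$ generates a p-point.
\end{thm}

\begin{proof}
We use induction on $\ga$. A partition stage adds no reals. So we may assume that $\ga$ is a limit ordinal, or that $\ga=\be+1$ for a row stage $\be$. In the latter case let $\al=a(\be)$. Fix $p\in\bP_\ga$ and a name $\tau$ for a subset of $\om$. We must find a condition forcing that $p\in G_\ga$ and that $\tau$ or its complement contains a member of $\cU$.

Let $\xi<\ga$ and $B\in\cU$. Say that $q$ is \emph{prepared for $\tau$ at $\xi$ by $B$} if $q\re\xi$ forces the following: for each finite $b\sse B$ there is $r\le q$ in $\bP_\ga$ such that $r\re\xi\in G_\xi$ and $r\forces b\sse\tau$.

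In that case, let $q'\le q$ coincide with $q$ on $[\xi,\ga)$, and let $b\sse B$ be finite. Then $q'$ has an extension forcing $b\sse\tau$. To see this, extend $q'\re\xi$ so that it decides a suitable $r$ and lies below $r\re\xi$, and then append $r\re[\xi,\ga)$.

\begin{claim}\label{claim.prep}
After extending $p$, and possibly replacing $\tau$ by its complement, we may assume the following. For every $q\le p$ there are cofinally many $\xi<\ga$ such that some extension of $q$ is prepared for $\tau$ at $\xi$.
\end{claim}

\begin{proof}
Fix $q$ and $\xi$, and work in $V_\xi$ with $q\re\xi\in G_\xi$. Choose $q\ge r_0\ge r_1\ge\cdots$ such that $r_m\re\xi\in G_\xi$ and $r_m$ decides whether $m\in\tau$. Let $\tau^*=\{m:r_m\forces m\in\tau\}$. By the induction hypothesis, some $B\in\cU$ is contained in $\tau^*$ or in its complement. Extending $q\re\xi$ to force this for a specific $B$ and a specific alternative, we obtain a condition prepared at $\xi$ for $\tau$ or for its complement.

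Hence every $q$ has the property in the claim for $\tau$ or for its complement. If some $q\le p$ fails to have it for $\tau$, then so do all extensions of $q$. They all have it for the complement, and we replace $p$ by $q$.
\end{proof}

When $\ga=\be+1$, ``cofinally many $\xi$'' means that we may take $\xi=\be$.

We now define a strategy for Player I, who builds a complete fusion below $p$ on the side. Inning $m$ uses cycles $2m$ and $2m+1$, with $F_{2m}=F_{2m+1}$. If $\ga=\be+1$, put $\al$ and $\be$ in $F_0$. Call a due node \emph{new} if no move has yet been made at it, or at a predecessor of it, in the current cycle. All moves at nodes which are not new will be trivial.

At each new node in cycle $2m$, move to a condition prepared for $\tau$ at some $\xi$. Take $\xi>\max F_{2m}$ if $\ga$ is a limit ordinal, and $\xi=\be$ otherwise. Player I plays the intersection $B_m$ of the finitely many members of $\cU$ used in these preparations, and Player II answers with $b_m$.

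Let $s$ be a new node in cycle $2m+1$. A predecessor of $s$ received a move $q$ in cycle $2m$, prepared at some $\xi$. If $p_s$ coincides with $q$ on $[\xi,\ga)$, move to a condition forcing $b_m\sse\tau$. Otherwise make the trivial move.

\begin{claim}\label{claim.keep}
If $\ga$ is a limit ordinal, then every branch carries a condition forcing $b_m\sse\tau$. If $\ga=\be+1$, this holds for every branch whose mode at $\al$ is $*$ in both cycles $2m$ and $2m+1$.
\end{claim}

\begin{proof}
Consider how the condition on a branch changes between its two moves at new nodes in these cycles. Normalizing affects only coordinates below $\max F_{2m}$. Steps 2 and 3 affect only coordinates in $F_{2m}$. Any other node differs from the node on the branch in a label at some member of $F_{2m}$. A move there affects no coordinate above $\max F_{2m}$, and it does not affect $\max F_{2m}$ if that is a row stage.

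This settles the limit case. If $\ga=\be+1$, then $\be=\max F_{2m}$, and the name at $\be$ can change only by a split at $\be$. No such split occurs while the mode at $\al$ is $*$.
\end{proof}

Since $\cU$ is a p-point, there is a play according to this strategy in which $B=\bigcup_mb_m$ belongs to $\cU$. Fix the resulting fusion. If $\ga$ is a limit ordinal, then its limit under the default rule forces $B\sse\tau$, by Claim \ref{claim.keep} and Theorem \ref{thm.fusion}.

Suppose $\ga=\be+1$. We use the default rule except at $\al$, where we proceed as follows. Work in $V_\al$, in which $\cU$ generates an ultrafilter by the induction hypothesis. Let $Y_m$ be the union of the sets $Z^\al_k$ over the rounds $k$ of cycles $2m$ and $2m+1$. Then $\{Y_m:m<\om\}$ is a $\cW_\al$-partition. Let $\ell:\om\to\om$ take the value $m$ on $Y_m$. Let $h:\om\to\om$ send each $u\in B$ to the least $m$ with $u\in b_m$.

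Both $\ell(\cW_\al)$ and $h(\overline\cU)$ are nonprincipal. Since $\cW_\al$ and $\overline\cU$ are not linked, these two ultrafilters are different. So there is $J\sse\om$ such that
\[
\bigcup_{m\in J}b_m\in\overline\cU
\qquad\text{and}\qquad
\bigcup_{m\notin J}Y_m\in\cW_\al .
\]
Use the mode $*$ in cycles $2m$ and $2m+1$ for $m\in J$. In all other cycles use a single mode $i\in2$. The two values of $i$ open complementary sets of rounds in those cycles, so one of them gives an admissible sequence. Select that one.

By Claim \ref{claim.keep} and Theorem \ref{thm.fusion}, the limit under this rule forces that $\bigcup_{m\in J}b_m\sse\tau$. Hence it forces that $\tau$ contains a member of $\cU$.
\end{proof}

\section{Every unlinked ultrafilter becomes Tukey top}\label{sec.top}

Write $D^1_\be=D_\be$ and $D^0_\be=\om\setminus D_\be$. The next lemma is the reason for attaching many rows to one partition stage. The set $X$ in it need not belong to any intermediate model containing only some of those rows.

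\begin{lem}\label{lem.spoil}
Let $\al$ be a partition stage of a partition iteration of length $\ga$, and let $i\in2$. The following holds in $V_\ga$. If $X$ is an infinite set of row stages $\be$ with $a(\be)=\al$, and $Y\sse^*D^i_\be$ for all $\be\in X$, then $Y$ is disjoint from some member of $\cW_\al$.
\end{lem}

\begin{proof}
Let $p$ force the hypothesis for names $\dot X$ and $\dot Y$. Run a complete fusion below $p$ with $\al\in F_0$. In cycle $n$, choose each move so that, for some specific $\be\notin F_n$ and $m<\om$, it forces
\[
\be\in\dot X\quad\text{and}\quad\dot Y\setminus m\sse\dot D^i_\be .
\]
This is possible because $\dot X$ is forced to be infinite. Let $X_n$ be the finite set of ordinals $\be$ so chosen in cycle $n$, and let $m_n$ be the largest $m$ chosen. Put $X_n$ into $F_{n+1}$. The sets $X_n$ are then pairwise disjoint.

Let $q$ be the limit under the default rule. Choose integers $j_0<j_1<\cdots$ with $j_n\ge\max\{n+2,m_n\}$. Let $\dot E_n$ be the $\bP_\al$-name for the union of those $Z^\al_k$ for which round $k$ is open at $\al$ and belongs to a cycle in $[j_n,j_{n+1})$. By Lemma \ref{lem.peel}, every element of $\dot E_n$ is at least $m_n$. The union of all the $\dot E_n$ omits only finitely many blocks of $q(\al)$, so it belongs to $\dot\cW_\al$.

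Define $q'\le q$ as follows. For $\be\in X_n$, let $q'(\be)$ name
\[
\{x\in q(\be):x\cap\dot E_n=\emptyset\}\ \text{ if }i=1,
\qquad
\{x\in q(\be):\dot E_n\sse x\}\ \text{ if }i=0 .
\]
Elsewhere let $q'$ coincide with $q$. Since $\be\in F_{n+1}$ and $j_n\ge n+2$, Theorem \ref{thm.fusion}(3) shows that $q'(\be)$ still shatters a cofinite part of $q(\al)$. So $q'$ is a condition. It forces that $\dot D^i_\be\cap\dot E_n=\emptyset$ for \emph{every} $\be\in X_n$.

By Theorem \ref{thm.fusion}(1), $q'$ also forces that for each $n$ there is \emph{some} $\be\in X_n$ with $\dot Y\setminus m_n\sse\dot D^i_\be$. Therefore $q'$ forces that $\dot Y$ is disjoint from $\bigcup_n\dot E_n$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We build a partition iteration of length $\om_2$. The partition stages are $0$ and the members of $S$. Choose the function $a$ so that each partition stage is $a(\be)$ for $\aleph_2$ many row stages $\be$.

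We shall choose each $\cW_\al$ to be linked with no $\overline\cU$, for $\cU\in\cS$. By Theorem \ref{thm.pres} and Corollary \ref{cor.cc}, it follows inductively that every $\cU\in\cS$ generates a p-point in $V_\al$, and that CH holds there.

Such a choice is always possible. Indeed, $V_\al$ contains $2^{\aleph_1}$ selective ultrafilters, while the ultrafilters $\overline\cU$ have altogether at most $\aleph_1$ Rudin--Keisler predecessors. A selective ultrafilter which is not one of these predecessors is linked with no $\overline\cU$.

We use $\diamondsuit(S)$ in the standard way, as in \cite{BS}. For each $\xi<\om_2$, fix a dense set of at most $\aleph_1$ conditions as in Corollary \ref{cor.cc}. Also fix $\aleph_1$ many $\bP_\xi$-names whose values always include all subsets of $\om$ in $V_\xi$. As the construction proceeds, enumerate in order type $\om_2$ all pairs $(\tau,d)$ formed from these names and conditions. At $\al\in S$, read the $\al$-th member of the diamond sequence as a set of such pairs, and so as a $\bP_\al$-name, ignoring pairs that are not yet available. If its value is an ultrafilter of $V_\al$ linked with no $\overline\cU$, let $\cW_\al$ be that value. Otherwise, and when $\al=0$, let $\cW_\al$ be any ultrafilter linked with no $\overline\cU$.

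By Corollaries \ref{cor.proper} and \ref{cor.cc}, $\bP_{\om_2}$ is proper, $\om^\om$-bounding and $\aleph_2$-c.c., and it forces $\fc\le\aleph_2$. Theorem \ref{thm.pres} gives (1).

Fix a partition stage $\al$. No set $D$ equals $D_\be$ for infinitely many $\be$ with $a(\be)=\al$. Otherwise, by Lemma \ref{lem.spoil}, both $D$ and its complement would be disjoint from members of $\cW_\al$. In particular, $\fc=\aleph_2$.

To prove (2), let $\cW$ be an ultrafilter in $V_{\om_2}$ which is linked with no $\overline\cU$. Let $\dot\cW$ be a name for it which is forced to be an ultrafilter.

\begin{claim}
There is $\al\in S$ such that $\cW_\al=\cW\cap V_\al$.
\end{claim}

\begin{proof}
Let $\Gamma$ be the set of enumerated pairs $(\tau,d)$ such that $d\forces\tau\in\dot\cW$. By the $\aleph_2$-c.c., there is a club of $\al<\om_2$ with the following two properties. The pairs with index below $\al$ are exactly those formed from names and conditions fixed at stages below $\al$. For each such name $\tau$, the statement $\tau\in\dot\cW$ is decided by a predense set of such conditions.

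Choose $\al\in S$ in this club at which the diamond sequence guesses $\Gamma$. Every real of $V_\al$ appears at an earlier stage, so the value of the guessed name is $\cW'=\cW\cap V_\al$. This is an ultrafilter of $V_\al$.

Suppose that in $V_\al$ we had $f(\cW')=g(\overline\cU)$, nonprincipal, for some $\cU\in\cS$. Then $g[B]\in f(\cW)$ for every $B\in\cU$. These sets generate $g(\overline\cU)$ in $V_{\om_2}$ as well, so $\cW$ would be linked with $\overline\cU$ there. This is a contradiction. Hence $\cW_\al=\cW'$.
\end{proof}

For each row stage $\be$ with $a(\be)=\al$, one of $D^0_\be$ and $D^1_\be$ is in $\cW$. So there is $i\in2$ for which
\[
\mathcal{X}=\{D^i_\be: a(\be)=\al\}\cap\cW
\]
has size $\aleph_2=\fc$. By Lemma \ref{lem.spoil}, the intersection of any infinite subfamily of $\mathcal{X}$ is disjoint from a member of $\cW_\al\sse\cW$. Therefore $\cW$ is Tukey top.
\end{proof}

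\begin{rem}
Lemma \ref{lem.spoil} shows that no infinite subfamily of $\mathcal{X}$ has even a pseudointersection in $\cW$. So the ultrafilters made top are also top under $\supseteq^*$, the order studied in \cite{Milovich}.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor.least}]
Start with $L$, let $\cS$ consist of $\kappa$ pairwise nonisomorphic selective ultrafilters, and pass to the extension given by the Main Theorem. The selective ultrafilters are exactly the p-points containing a selector for each partition of $\om$ into finite intervals. Since the extension is $\om^\om$-bounding, each $\overline\cU$ is selective. It is generated by $\aleph_1<\fc$ sets, so it is not Tukey top.

These ultrafilters remain pairwise nonisomorphic. Suppose a permutation $\pi$ carries $\overline\cU$ to $\overline{\cU'}$. By bounding, there is an interval partition $\langle I_j:j<\om\rangle$ in $V$ such that $\pi$ maps each $I_j$ into $I_{j-1}\cup I_j\cup I_{j+1}$. Let $e$ take the value $j$ on $I_j$. Then $e(\cU')$ is the translate of $e(\cU)$ by $-1$, $0$ or $1$. By selectivity, $\cU$ and $\cU'$ are isomorphic in $V$, so $\cU=\cU'$.

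By Theorem \ref{thm.RT}, the $\overline\cU$ represent $\kappa$ distinct minimal Tukey types. An ultrafilter linked with a selective ultrafilter is Rudin--Keisler above it. So every ultrafilter is either Tukey top or Rudin--Keisler above some $\overline\cU$. In both cases it is Tukey above some $\overline\cU$. This proves (2), and the case $\kappa=1$ gives (1).
\end{proof}

\section{Open problems}\label{sec.op}

The Main Theorem confines the ultrafilters below the top to those linked with prescribed p-points. It does not describe the Tukey order among them. The method stops here because the successor case of Theorem \ref{thm.pres} needs $\cW_\al$ to be unlinked with the p-point being preserved. Thus the following form of Isbell's question is not settled by this paper.

\begin{problem}
Is it consistent that there are exactly two Tukey types of ultrafilters? More generally, can their number lie strictly between $1$ and $2^{\fc}$?
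\end{problem}

Theorem \ref{thm.CZ} is consistent with an arbitrarily large continuum \cite{CZ}, whereas our iteration gives $\fc=\aleph_2$.

\begin{problem}
Can the Tukey order have a least element different from the top when $\fc>\aleph_2$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BL} J. Baumgartner and R. Laver, Iterated perfect-set forcing, \emph{Ann. Math. Logic} 17 (1979), 271--288.

\bibitem{BS} A. Blass and S. Shelah, There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed, \emph{Ann. Pure Appl. Logic} 33 (1987), 213--243.

\bibitem{CZ} J. Cancino-Manr\'{\i}quez and J. Zapletal, On the Isbell problem, arXiv:2410.08699.

\bibitem{CG} D. Chodounsk\'y and O. Guzm\'an, There are no P-points in Silver extensions, \emph{Israel J. Math.} 232 (2019), 759--773.

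\bibitem{CGV} D. Chodounsk\'y, O. Guzm\'an and J. Verner, An easy proof that there may be no P-points, arXiv:2608.26454.

\bibitem{D1} N. Dobrinen, Continuous cofinal maps on ultrafilters, arXiv:1110.4154.

\bibitem{D2} N. Dobrinen, Continuous and other finitely generated canonical cofinal maps on ultrafilters, arXiv:1505.00368.

\bibitem{DT} N. Dobrinen and S. Todorcevic, Tukey types of ultrafilters, \emph{Illinois J. Math.} 55 (2011), 907--951.

\bibitem{Grigorieff} S. Grigorieff, Combinatorics on ideals and forcing, \emph{Ann. Math. Logic} 3 (1971), 363--394.

\bibitem{Isbell} J. Isbell, The category of cofinal types. II, \emph{Trans. Amer. Math. Soc.} 116 (1965), 394--416.

\bibitem{Juhasz} I. Juh\'asz, Remarks on a theorem of B. Posp\'{\i}\v{s}il, \emph{Comment. Math. Univ. Carolinae} 8 (1967), 231--247.

\bibitem{Milovich} D. Milovich, Tukey classes of ultrafilters on $\om$, \emph{Topology Proc.} 32 (2008), 351--362.

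\bibitem{RT} D. Raghavan and S. Todorcevic, Cofinal types of ultrafilters, \emph{Ann. Pure Appl. Logic} 163 (2012), 185--199.

\bibitem{PIF} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{Snwd} S. Shelah, There may be no nowhere dense ultrafilter, in \emph{Logic Colloquium '95}, Lecture Notes in Logic 11, Springer, 1998, 305--324.

\bibitem{Tukey} J. Tukey, \emph{Convergence and Uniformity in Topology}, Princeton University Press, 1940.

\end{thebibliography}

\end{document}
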